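# The Hasse principle for area-minimizing currents: arbitrary manifolds, Dini metrics, and the sharp threshold $n\ge 2\Theta$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Liu proved that, on a closed manifold with a smooth metric, the area minimizers in an integral homology class coincide with those in its reduction mod $n$, for all large $n$ divisible by the torsion exponent. We extend this to compact regions of arbitrary manifolds and to Dini continuous metrics. We show that it can fail for every $n$ if the metric has the borderline modulus of continuity $1/|\log r|$. We also prove Liu's conjecture on entire minimizers, with the optimal constant: an area-minimizing integral cycle in $\mathbb R^m$ with density $\Theta$ at infinity is area-minimizing mod $n$ for every $n\ge2\Theta$.

## 1. Introduction

Throughout, $1\le d<m$ and $n\ge2$. Put $|k|_n=\operatorname{dist}(k,n\mathbb Z)$. For a rectifiable $d$-current $Z$ with multiplicity $\theta$, write $\|Z\|=|\theta|\mathcal H^d$ and $\|Z\|^n=|\theta|_n\mathcal H^d$. Mass is denoted by $\mathbf M$, and $\omega_d$ is the volume of the unit $d$-ball.

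### Previous results

Morgan [M1] proved that complex algebraic varieties of degree $q$ in Euclidean space minimize area mod $n$ for $n\ge2q$; see also [M2] for hypersurfaces. The strongest general results I know of are those of Liu [L].

1. **The Hasse principle** [L, Theorem 1]. Let $M$ be closed, $g$ smooth, and $[\Sigma]\in H_d(M;\mathbb Z)$. For large $n$ divisible by the torsion exponent of $H_d(M;\mathbb Z)$, the least masses over $\mathbb Z$ and $\mathbb Z/n$ agree, and reduction is a bijection on minimizers. The threshold is uniform for smooth metrics near $g$.
2. The same holds for the Euclidean Plateau problem with smooth or subanalytic boundary. Hence a minimizing cone *with subanalytic link* minimizes mod $n$ for large $n$ [L, Theorems 5 and 6].
3. A minimizing pair of planes minimizes mod $n$ for $n\ge4$ [L, Theorem 7].

Liu conjectured that every area-minimizing integral current in Euclidean space with Euclidean volume growth minimizes mod $n$ for large $n$ [L, §12.7]. The growth hypothesis is necessary, by a result of Morgan quoted there.

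### New results

Call a set $\mathcal G$ of continuous Riemannian metrics a *Dini family* if, on each compact subset of each chart, its members are uniformly comparable to the Euclidean metric and share a nondecreasing modulus of continuity $\kappa$ with $\int_0^1\kappa(r)\,dr/r<\infty$.

Given a current $T$ and a compact set $K$, an *integral $K$-competitor* is a current $T+\partial R$, where $R$ is an integral current supported in $K$. *Mod $n$ $K$-competitors* are defined in the same way, using integral currents mod $n$.

**Theorem A.** *Let $M$ be any smooth $m$-manifold without boundary, and let $\mathcal G$ be a Dini family on $M$. Let $K\subset M$ be a compact domain with smooth, possibly empty, boundary. Let $W\subset\operatorname{int}K$ be a closed smooth $(d-1)$-submanifold, possibly empty. Let $\tau$ be the exponent of the torsion subgroup of $H_d(K;\mathbb Z)$. There is a constant $C=C(M,K,W,\mathcal G)$ with the following property.*

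*Let $g\in\mathcal G$, and let $T$ be a locally integral $d$-current of finite $g$-mass with $\operatorname{spt}\partial T\subset W$. Suppose $\mathbf M(T)\le\mathbf M(T+\partial R)$ for all compactly supported integral $R$. If $n>C\,\mathbf M(T)$ and $\tau\mid n$, then:*

*(i) Every mod $n$ $K$-competitor $Y$ satisfies $\|Y\|^n(K)\ge\|T\|(K)$.*

*(ii) Reduction mod $n$ is a bijection from the integral $K$-competitors of least mass onto the mod $n$ $K$-competitors of least mass.*

Liu's Hasse principle is the case $K=M$, $W=\emptyset$, with $\mathcal G$ a small neighbourhood of a smooth metric. Theorem A needs neither compactness nor completeness of $M$, and no derivatives of $g$. Since $M$ may be replaced by any neighbourhood of $K$, it applies in the interior of every minimizer, however irregular its boundary. It also contains the smooth case of (2). We do not treat subanalytic boundaries inside $K$.

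**Theorem B.** *Let $T$ be an area-minimizing locally integral $d$-cycle in $\mathbb R^m$ with*
$$\Theta=\lim_{r\to\infty}\frac{\|T\|(B_r)}{\omega_dr^d}<\infty .$$
*If $n\ge2\Theta$, then $\|Y\|^n(K)\ge\|T\|(K)$ for every closed ball $K$ and every mod $n$ $K$-competitor $Y$. In particular, $T$ is area-minimizing mod $n$.*

This proves Liu's conjecture and removes the subanalyticity assumption for cones. It contains both Morgan's bound $n\ge2q$ and statement (3).

The threshold is optimal for every integer $\Theta=q\ge2$. Indeed, let $T$ be the sum of $q$ distinct, parallel, equally oriented planes. If $n<2q$, then $|q|_n<q$. Merging the planes over a disc of radius $r$ then saves mod $n$ mass of order $r^d$ and costs only $O(r^{d-1})$.

**Theorem C.** *There is a conformally flat metric $g$ on the torus $\mathbb T^6$, with modulus of continuity $C/|\log r|$, such that for every $n\ge2$ the least mod $n$ mass of the class $[\mathbb T^2\times\{0\}]$ is strictly smaller than its least integral mass.*

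Thus the Hasse principle holds for all metrics with modulus $C|\log r|^{-\beta}$ exactly when $\beta>1$.

### Method

Liu bounds the density of a mod $n$ minimizer, lifts it to an integral cycle using the regularity theory of [DHMS], and then identifies its homology class. We keep this outline. The difficulty in localizing it is that no density bound is known near the boundary of $T\llcorner B_r$.

We therefore minimize, over *integral* currents, an energy that is almost the mod $n$ mass on $K$ and is the ordinary mass far from $K$. No estimate is needed near the outer boundary. The theory of [DHMS] does not apply to this energy or to nonsmooth metrics. We replace it by a lifting theorem (Theorem 3) that uses no partial regularity theory.

We use the standard compactness, slicing, constancy, deformation and isoperimetric theorems over $\mathbb Z$ and $\mathbb Z/n$ [F, Chapter 4, especially 4.2.26].

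We also use Young's theorem that every integral current mod $n$ in Euclidean space is the reduction of an integral current [Y, Corollary 1.5]. If the given current is supported in a compact smooth domain $K$ of an embedded manifold, the lift can be taken there too: restrict it to a generic small neighbourhood of $K$ and apply a Lipschitz retraction. Hence:

**(Y)** *Every mod $n$ $K$-competitor is the reduction of an integral $K$-competitor.*

## 2. An energy between mass and mass mod $n$

We treat two cases together:

* $G=\mathbb Z$, $0<a\le1$, and $w_a(k)=(1-a)|k|_n+a|k|$;
* $G=\mathbb Z/n$, $a=0$, and $w_0(k)=|k|_n$.

Each $w_a$ is even and subadditive. For $0<a\le a'\le1$ we have $w_a\le w_{a'}\le (a'/a)w_a$.

Let $s(k)\in\mathbb Z$ be the residue of $k$ mod $n$ of least absolute value. In a tie, give it the sign of $k$ if $G=\mathbb Z$, and choose either sign if $G=\mathbb Z/n$. The basic arithmetic fact is
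$$\sum_ik_i=0\ \text{ in }G,\qquad \sum_i w_a(k_i)<n+a\qquad\Longrightarrow\qquad\sum_i s(k_i)=0. \tag{1}$$
Indeed, if $\sum s(k_i)\ne0$, then it is a nonzero multiple of $n$, so $\sum|s(k_i)|\ge n$. This settles the case $G=\mathbb Z/n$. If $G=\mathbb Z$, then also some $k_i\ne s(k_i)$, and for that index $w_a(k_i)\ge|s(k_i)|+a$.

A *$G$-chain* is a locally integral current, or a locally integral current mod $n$. Let $g$ be a continuous metric and let $a$ be a continuous function with values as above. For a $G$-chain $Z$ with multiplicity $\theta$, define
$$\mu=\mu_Z=w_{a(x)}(\theta(x))\,\mathcal H^d_g,\qquad E(Z)=\int d\mu_Z .$$
The energy $E$ is subadditive and locally comparable to the $G$-mass. It is lower semicontinuous under flat convergence, because mass and mass mod $n$ are.

We call $Z$ a *minimizer* if $E$ cannot be decreased by adding a $G$-cycle compactly supported in a coordinate ball.

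Let $S(Z)$ be the integer rectifiable current obtained by replacing $\theta$ with $s(\theta)$. Then $\|S(Z)\|=\|Z\|^n\le\mu$. A priori, $\partial S(Z)$ may have infinite mass.

In coordinates in which $g(x)$ is Euclidean, put
$$\Theta^*(Z,x)=\limsup_{y\to x,\ r\to0}\frac{\mu(B_r(y))}{\omega_dr^d}.$$
By rectifiability, $w_{a(x)}(\theta(x))\le\Theta^*(Z,x)$ for $\mu$-a.e. $x$.

An *entire minimizer* is a minimizing $G$-cycle in Euclidean $\mathbb R^m$ with $a$ constant. Diffeomorphisms preserve multiplicities, so the varifold with weight $\mu$ is stationary. The monotonicity formula [S, §§17, 19] therefore gives the following standard facts.

* All density ratios are at most the density at infinity $\Theta_\infty(Z)$, and $\Theta^*(Z,x)$ is the density at $x$.
* If $0<\Theta_\infty(Z)<\infty$, the points of density $\Theta_\infty(Z)$ form a possibly empty affine subspace, the *spine*. The measure $\mu$ is a cone about each point of the spine and is invariant under translations along it.

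**Lemma 1 (compactness).** *Let $Z_j$ be minimizing $G$-cycles for $(g_j,a_j)$ in balls exhausting $\mathbb R^m$, with $\mu_j=\mu_{Z_j}$ locally uniformly bounded. Suppose that, locally uniformly, $g_j$ tends to the Euclidean metric and $a_j$ tends to a constant $a$, with $a>0$ if $G=\mathbb Z$. Then a subsequence converges in the local flat topology to an entire minimizer $Z$. Moreover $\mu_j\rightharpoonup\mu_Z$, and limits of points of $\operatorname{spt}Z_j$ lie in $\operatorname{spt}Z$.*

*Proof.* This is the usual argument [S, §34]. The compactness theorem gives a limit cycle $Z$. For a.e. $r$, along a subsequence, the cycles $\partial((Z_j-Z)\llcorner B_r)$ bound chains $H_j$ in $\overline B_r$ whose masses tend to zero.

Let $X$ be a cycle supported in $B_r$. Replacing $Z_j\llcorner B_r$ by $(Z+X)\llcorner B_r+H_j$ gives
$$\limsup_j\mu_j(B_r)\le E\big((Z+X)\llcorner B_r\big).$$
With lower semicontinuity, this proves that $Z$ is a minimizer. Taking $X=0$ proves convergence of the measures. Finally, isoperimetric comparison gives $\mu_j(B_r(x))\ge cr^d$ for $x\in\operatorname{spt}Z_j$, locally uniformly in $j$. This implies the last assertion. ∎

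**Lemma 2 (cone comparison).** *Let $Z$ be a minimizer in a coordinate ball $B_{r_1}(p)$, in which $\operatorname{spt}\partial Z$ is contained in a $(d-1)$-plane through $p$. Let $e(x,k,P)$ be the energy per unit Euclidean area at $x$ of a $d$-plane $P$ with multiplicity $k$. Suppose that $\lambda$ is a bounded Borel function with*
$$e(y,k,P')\le\lambda(x)\,e(x,k,P)\qquad\text{for all }x,k,P,P'\text{ and all }y\in[p,x].$$
*Then for a.e. $r<r_1$,*
$$\mu(B_r(p))\le\frac rd\,\frac{\partial}{\partial r}\int_{B_r(p)}\lambda\,d\mu .$$

*Proof.* Replace $Z\llcorner B_r(p)$ by the cone from $p$ over its boundary. The part of that boundary in the $(d-1)$-plane contributes nothing. Along the segment $[p,x]$, the cone has the multiplicity of the spherical slice at $x$. The cone area formula and the coarea inequality give the claim. ∎

## 3. The lifting theorem

**Theorem 3.** *Let $Z$ be a minimizing $G$-cycle near $x_0$, with $g$ and $a$ continuous and $a(x_0)<1$. If*
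$$\Theta^*(Z,x_0)<\frac{n+a(x_0)}2,$$
*then $\partial S(Z)=0$ near $x_0$.*

The proof needs two lemmas. The first says that a nonzero boundary is visible, by a definite amount, in some ball. For a locally integer rectifiable $d$-current $S$, define the scale-invariant quantity
$$D(S;x,r)=r^{-d}\inf\{\mathbf M(A):A\text{ integer rectifiable},\ \partial A=\partial S\text{ in }B_r(x)\}.$$

**Lemma 4.** *There is $\varepsilon_0=\varepsilon_0(m)>0$ with the following property. If $S$ is locally integer rectifiable in an open set $U\subset\mathbb R^m$, and $D(S;x,r)<\varepsilon_0$ for all balls $B_r(x)\Subset U$, then $\partial S=0$ in $U$.*

*Proof.* Fix a compact set $K\subset U$. For small $r$, let $\{x_i\}$ be a maximal $r$-separated subset of $K$.

*Step 1: the local fillings have small total mass.* We claim that
$$\sum_i r^dD(S;x_i,4r)\to0\qquad(r\to0). \tag{2}$$
Given $\eta>0$, choose an integral Lipschitz chain $S'$ such that $S-S'$ has mass less than $\eta$ in a fixed neighbourhood of $K$. The compact set $\operatorname{spt}\partial S'$ is $\mathcal H^d$-null.

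If $B_{4r}(x_i)$ misses this set, take $A=(S-S')\llcorner B_{4r}(x_i)$. Otherwise take $A=S\llcorner B_{4r}(x_i)$. The balls have bounded overlap, so the upper limit in (2) is at most $C\eta$. This proves (2).

Choose almost optimal fillings $A_i$ in the balls $B_{4r}(x_i)$, with $\mathbf M(A_i)<\varepsilon_0(4r)^d$ and $\sum_i\mathbf M(A_i)\to0$. It now suffices to construct a current $V$ with
$$\partial V=\partial S\ \text{ near }K,\qquad \mathbf M(V)\le C(m)\sum_i\mathbf M(A_i). \tag{3}$$
Letting $r\to0$ will then show that $\partial S$ vanishes on forms supported in $K$.

*Step 2: patching.* Rescale so that $r=1$. Colour the points $x_i$ with $L=L(m)$ colours, so that balls $B_4(x_i)$ of the same colour are disjoint. Put
$$U_k=\bigcup_{\text{colour}(i)\le k}B_{2-k/L}(x_i),\qquad U_k'=\bigcup_{\text{colour}(i)\le k}B_{2-(k+1)/L}(x_i).$$
Starting from $V_0=0$, we construct integer rectifiable currents $V_k$ such that $\partial V_k=\partial S$ in $U_k$ and
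$$\mathbf M(V_k)\le C_k\sum_i\mathbf M(A_i),\qquad\sup_x\|V_k\|(B_4(x))\le C_k\varepsilon_0. \tag{4}$$

We use the isoperimetric theorem [F, 4.2.9–4.2.10] in the following form. An integral cycle of sufficiently small mass bounds a current of no greater mass, supported within distance $1/(4L)$ of the cycle. In dimension zero, a current of small mass is zero.

Let $i$ have colour $k+1$. The current $X=A_i-V_k$ has no boundary in $U_k\cap B_4(x_i)$. By slicing, choose $t\in(2,3)$ such that the boundary $Y$ of $X_i=X\llcorner B_t(x_i)$, taken in the open set $U_k$, is an integer rectifiable cycle in $U_k$ with
$$\mathbf M(Y)\le\|X\|(B_4(x_i)).$$
It is supported on $\partial B_t(x_i)$. If $k=0$, or if $d=1$ and $\varepsilon_0$ is small, then $Y=0$ and we put $H_i=0$.

Otherwise slice $Y$ by $u=\operatorname{dist}(\cdot,U_k')$. This gives $b\in(\frac1{3L},\frac2{3L})$ such that $Y_b=Y\llcorner\{u<b\}$ is an integral current in $\mathbb R^m$. Its boundary lies in $\{u=b\}$ and has mass at most $3L\,\mathbf M(Y)$. Use the isoperimetric theorem to fill $\partial Y_b$ by a current $Y'$, whose support then misses $U_k'$. Use it again to fill the cycle $Y_b-Y'$ by a current $H_i$.

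In all cases $\partial H_i=Y$ in $U_k'$ and $\mathbf M(H_i)\le C\,\mathbf M(Y)$. Also $H_i$ is supported within distance $1/(2L)$ of $\partial B_t(x_i)$. Set
$$V_{k+1}=V_k+\sum_{\text{colour}(i)=k+1}(X_i-H_i).$$
The boundary is unchanged in $U_k'$. In each new ball $B_{2-(k+1)/L}(x_i)$ we have $V_{k+1}=A_i$. Hence $\partial V_{k+1}=\partial S$ in $U_{k+1}$.

The current $X_i-H_i$ is supported in $B_4(x_i)$ and has mass at most $C\big(\mathbf M(A_i)+\|V_k\|(B_4(x_i))\big)$. So (4) persists. There are only $L$ steps, so one choice of $\varepsilon_0(m)$ justifies every use of the isoperimetric theorem. Finally, $V=V_L$ satisfies (3). ∎

The second lemma says that $Z\mapsto S(Z)$ is continuous below the critical density. Let $\mathcal F$ be the integral flat norm: $\mathcal F(X)$ is the infimum of $\mathbf M(A)+\mathbf M(A')$ over decompositions $X=A+\partial A'$ with $A,A'$ integer rectifiable.

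**Lemma 5.** *Let $Z_j\to Z$ as in Lemma 1, with $a<1$. Suppose the multiplicity of $Z$ satisfies $w_a(\theta)<(n+a)/2$ a.e. Then for every ball $B$ with $\mu_Z(\partial B)=0$,*
$$\mathcal F\big((S(Z_j)-S(Z))\llcorner B\big)\to0 .$$
*In particular, if $\partial S(Z)=0$, then $D(S(Z_j);0,1)\to0$.*

*Proof.* Write $w=w_a$, $S_j=S(Z_j)$ and $S=S(Z)$. We may compute $\mu_j$ using the Euclidean metric and the constant $a$, since this changes it by factors tending to $1$. Let $c_0>0$ be the least nonzero value of $w$. Constants in this proof may depend on $n$ and $a$.

*Step 1: the case $Z=k[\![P]\!]$, where $k\neq0$, $P$ is a plane through $0$, and $B=B_1(0)$.* We adapt the Lipschitz approximation of [DS3], which is based on the BV estimate of [JS].

Orient $P$ so that $q=s(k)\ge0$. Let $\pi$ be the orthogonal projection to $P$. Put $P_r=P\cap B_r$ and $\mathcal C=P_5\times(P^\perp\cap B_1)$, and restrict all currents to $\mathcal C$. The supports of the $Z_j$ approach $P$. So by constancy, $\pi_\#Z_j=k[\![P_5]\!]$ for large $j$.

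For a.e. $y\in P_5$, the slice of $Z_j$ over $y$ is a finite sum $z_j(y)=\sum_i k_i[\![x_i]\!]$ with $\sum k_i=k$. Hence $h_j(y):=\sum w(k_i)\ge w(k)$. By the area formula,
$$\nu_j:=\pi_\#(\mu_j\llcorner\mathcal C)\ \ge\ h_j\mathcal L^d\ \ge\ w(k)\mathcal L^d ,$$
while $\nu_j(P_5)\to w(k)|P_5|$. So the nonnegative measure $\nu_j-w(k)\mathcal L^d$ has mass tending to zero. Also $\mu_j(\mathcal C\cap\{J\pi=0\})\to0$, where $J\pi$ is the tangential Jacobian.

Let $K_j\subset P_1$ be the set where $h_j=w(k)$ and the maximal function of $\nu_j-w(k)\mathcal L^d$ is at most $1$. The possible values of $h_j$ form a discrete set. Together with the weak maximal inequality, this gives $|P_1\setminus K_j|\to0$.

Let $y\in K_j$. Since $2w(k)<n+a$, we may apply (1) to the $k_i$ and $-k$. It gives $\sum s(k_i)=q$. Since $a<1$, the equality $\sum w(k_i)=w(k)$ forces $\sum|k_i|_n=|k|_n=q$. Thus every $s(k_i)\ge0$, and the slice of $S_j$ over $y$ is an unordered $q$-tuple of points.

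We show that this tuple is a Lipschitz function of $y$. For a finite $0$-dimensional $G$-chain $z$ of total multiplicity zero, let $\ell(z)$ be the infimum of the $w$-weighted lengths of its fillings. Fix a finite $0$-chain $\zeta$ of total multiplicity $k$, and put $u_\zeta(y)=\ell(z_j(y)-\zeta)$.

On almost every line parallel to a coordinate axis of $P$, the one-dimensional slice of $Z_j$ over $[y,y']$ has boundary $\pm(z_j(y)-z_j(y'))$ for a.e. $y,y'$. Hence $u_\zeta\in BV(P_5)$ and $|Du_\zeta|\le C\nu_j$. The maximal function inequality for BV functions gives
$$|u_\zeta(y)-u_\zeta(y')|\le C|y-y'|$$
at Lebesgue points $y,y'\in K_j$. Let $\zeta$ range over a countable dense set, and discard a null set from $K_j$. We obtain
$$\ell(z_j(y)-z_j(y'))\le C_1|y-y'|\qquad(y,y'\in K_j). \tag{5}$$

The supports of $z_j(y)$ and $z_j(y')$ together contain at most $2w(k)/c_0$ points. Join two of these points if their distance is at most $b=2C_1|y-y'|/c_0$. Each resulting connected cluster has diameter at most $C|y-y'|$.

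The total multiplicity of $z_j(y)-z_j(y')$ in each cluster is zero. Otherwise every filling would cross a.e. level in $(0,b)$ of the distance to that cluster. Its weighted length would then be at least $c_0b$, contrary to (5). By (1), each cluster therefore contains equally many points of the two $q$-tuples. This proves the Lipschitz bound.

By Almgren's extension theorem [DS1, Theorem 1.7], the $P^\perp$-components of the tuples extend to $q$-valued maps on $\overline P_1$. These maps have uniformly bounded Lipschitz constants and tend uniformly to zero. Their graphs $\Gamma_j$ are integral currents whose boundaries are the graphs of the boundary values [DS2, Theorem 2.1]. If $q=0$, put $\Gamma_j=0$. The masses of $\Gamma_j$ and $\partial\Gamma_j$ are bounded, so the homotopy formula gives $\mathcal F(\Gamma_j-q[\![P_1]\!])\to0$.

The currents $\Gamma_j$ and $S_j$ have the same slices over $K_j$. Hence
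$$\mathbf M\big(S_j\llcorner\pi^{-1}(P_1)-\Gamma_j\big)\le C|P_1\setminus K_j|+\nu_j(P_1\setminus K_j)+\mu_j(\mathcal C\cap\{J\pi=0\})\to0 .$$
Also $\mu_j(\mathcal C\cap\pi^{-1}(P_1)\setminus B_1)\to0$. This completes Step 1.

*Step 2: the general case.* Write $\mu=\mu_Z$. At $\mu$-a.e. point $x$, the blow-ups of $Z$ and $\mu$ converge to $k[\![P]\!]$ and $w(k)\mathcal H^d\llcorner P$, with $0<w(k)<(n+a)/2$. The blow-ups of $S$, restricted to $B_1$, converge in $\mathcal F$ to $s(k)[\![P_1]\!]$. At such a point,
$$\limsup_{j\to\infty}\mathcal F\big((S_j-S)\llcorner B_r(x)\big)=o(r^d)\qquad(r\to0).$$
Otherwise a diagonal sequence of rescalings of the $Z_j$ would contradict Step 1.

Fix $\eta>0$. By the Besicovitch covering theorem, there are finitely many disjoint balls $B^i\subset B$ with $\mu(\partial B^i)=0$ such that $\mu(B\setminus\bigcup B^i)<\eta$ and
$$\limsup_j\mathcal F\big((S_j-S)\llcorner B^i\big)\le\eta\,\mu(B^i).$$
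On the remainder, use $\|S_j\|\le\mu_j$ and $\|S\|\le\mu$. This gives
$$\limsup_j\mathcal F((S_j-S)\llcorner B)\le\eta\,\mu(B)+2\eta ,$$
which proves the first assertion.

For the second, take $B\supset B_1$ and write $(S_j-S)\llcorner B=A_j+\partial A_j'$ with $\mathbf M(A_j)\to0$. If $\partial S=0$, then $\partial S_j=\partial A_j$ in $B_1$. ∎

*Proof of Theorem 3.* Put $a=a(x_0)$. Let $\mathcal E$ be the class of entire minimizers $Z'$ for this constant such that
$$\Theta_\infty(Z')<\frac{n+a}2\qquad\text{and}\qquad\partial S(Z')\ne0 .$$

Suppose $x_0\in\operatorname{spt}\partial S(Z)$. Use coordinates in which $g(x_0)$ is Euclidean. Lemma 4 gives $x_j\to x_0$ and $r_j\to0$ with $D(S(Z);x_j,r_j)\ge\varepsilon_0$. Rescale these balls to $B_1$ and apply Lemma 1. The limit $Z'$ has $\Theta_\infty(Z')\le\Theta^*(Z,x_0)$, and Lemma 5 gives $\partial S(Z')\neq0$. Thus
$$\text{there is }Z'\in\mathcal E\text{ with }\Theta_\infty(Z')\le\Theta^*(Z,x_0). \tag{6}$$

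Let $\Theta_0=\inf_{\mathcal E}\Theta_\infty$, and take $Z_j\in\mathcal E$ with $\Theta_\infty(Z_j)\to\Theta_0$. By Lemma 4, we may translate and rescale so that $D(S(Z_j);0,1)\ge\varepsilon_0$. Lemmas 1 and 5 then give a limit $Z_0\in\mathcal E$ with $\Theta_\infty(Z_0)=\Theta_0$.

Apply the argument for (6) to $Z_0$ at any $x\in\operatorname{spt}\partial S(Z_0)$. It shows that the density at $x$ is at least $\Theta_0$. So $\operatorname{spt}\partial S(Z_0)$ lies in the spine $L$ of $Z_0$. A nonzero flat $(d-1)$-chain cannot have $\mathcal H^{d-1}$-null support [F, 4.1.20]. Hence $\dim L\ge d-1$.

If $\dim L=d$, then $Z_0=k[\![L]\!]$ by constancy, and $\partial S(Z_0)=0$.

If $\dim L=d-1$, then $Z_0=\sum k_i[\![H_i]\!]$ for finitely many distinct half-planes with $\partial[\![H_i]\!]=[\![L]\!]$. Here $\sum k_i=0$ and $\sum w_a(k_i)=2\Theta_0<n+a$. By (1),
$$\partial S(Z_0)=\sum_i s(k_i)[\![L]\!]=0 .$$
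Both cases contradict $Z_0\in\mathcal E$. ∎

## 4. Proof of Theorem B

We may assume $K=\overline B_1$. By (Y), it suffices to consider competitors $T+\partial R$ with $R$ integral and supported in $K$.

Fix $\varepsilon\in(0,1)$. Since $\Theta\le n/2$, we can choose $\alpha\in(0,1)$ so small that
$$\Theta':=e^{d\alpha}\,\Theta\Big(1+\alpha+\frac{2^d\alpha}{d-\alpha}\Big)<\frac{n+\varepsilon}2 .$$
Take $G=\mathbb Z$ and
$$a(x)=\min\{1,\ \varepsilon\max(1,|x|)^\alpha\}.$$
Then $\{a<1\}=B_\rho$, where $\rho=\varepsilon^{-1/\alpha}$.

Choose $L>2\rho$ such that $T\llcorner B_L$ is integral and $(L/(L-\rho))^d\le1+\alpha$. Let $Z$ minimize $E$ among integral currents in $\overline B_L$ with boundary $\partial(T\llcorner B_L)$. It exists because $E\ge\varepsilon\mathbf M$. By monotonicity for $T$,
$$E(Z)\le\|T\|(B_L)\le\Theta\,\omega_dL^d .$$

**Claim.** $\Theta^*(Z,p)\le\Theta'$ for all $p\in B_\rho$.

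On a segment $[p,x]$ we have $a\le\max(a(p),a(x))$. So Lemma 2 applies at $p$ with
$$\lambda(x)=\max\{1,a(p)/a(x)\}\le\max\{1,|p|/|x|\}^\alpha .$$
For $p=0$ we have $\lambda=1$. Hence $r^{-d}\mu(B_r)$ is nondecreasing, and
$$\mu(B_r)\le\Theta\,\omega_dr^d\qquad(r\le L). \tag{7}$$

Now let $0<|p|<\rho$. Put $v(r)=\mu(B_r(p))$ and $h(r)=\int_{B_r(p)}(\lambda-1)\,d\mu$. By (7) and the layer-cake formula,
$$h(r)\le\int_{B_{|p|}}\Big(\frac{|p|^\alpha}{|x|^\alpha}-1\Big)d\mu\le\frac{\alpha}{d-\alpha}\,\Theta\,\omega_d|p|^d .$$
Lemma 2 says that $(r^{-d}v)'\ge-r^{-d}h'$ a.e. Both $v$ and $h$ are nondecreasing, so we may integrate this inequality from $r$ to $L-\rho$. For $|p|/2\le r\le L-\rho$ this gives
$$\frac{v(r)}{\omega_dr^d}\le\Theta\Big(\frac L{L-\rho}\Big)^d+\frac{2^d\alpha}{d-\alpha}\,\Theta\le e^{-d\alpha}\Theta' .$$

For $r\le|p|/2$ we have $\lambda\le1+2\alpha r/|p|$ on $B_r(p)$. Lemma 2 then gives $(\log(r^{-d}v))'\ge-2d\alpha/|p|$ a.e. where $v>0$. Integrating up to $|p|/2$ loses at most a factor $e^{d\alpha}$.

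Thus $\mu(B_r(p))\le\Theta'\omega_dr^d$ for all $p\in B_\rho$ and all $r\le L-\rho$. The claim follows.

Since $a\ge\varepsilon$, Theorem 3 now gives $\partial S(Z)=0$ in $B_\rho$.

The claim also gives $a|\theta|\le w_a(\theta)<(n+\varepsilon)/2$ a.e. in $B_\rho$. On the shell in $B_\rho$ where $a\ge(n+\varepsilon)/(n+1)$, this forces $|\theta|\le n/2$. So $Z=S(Z)$ on that shell. Therefore
$$X=(Z-S(Z))\llcorner B_\rho$$
is an integral cycle with compact support in $B_\rho$.

The current $Z-X$ equals $S(Z)$ in $B_\rho$ and equals $Z$ where $a=1$. Hence $\mathbf M(Z-X)\le E(Z)$. It also has the same boundary as $T\llcorner B_L$. Minimality of $T$ and of $Z$ gives
$$\|T\|(B_L)\le\mathbf M(Z-X)\le E(Z)\le E(T\llcorner B_L+\partial R).$$
Since $a=\varepsilon$ on $K$, it follows that
$$\|T\|(K)\le\|T+\partial R\|^n(K)+\varepsilon\,\|T+\partial R\|(K).$$
The current $R$ does not depend on $\varepsilon$, so we may let $\varepsilon\to0$. ∎

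## 5. Proof of Theorem A

Choose a smooth function $f$ on $M$ such that $K=\{f\le0\}$, the set $\Omega=\{f\le2\}$ is compact, and $df\ne0$ on $\{0\le f\le2\}$. Then $\Omega$ deformation retracts to $K$, so both have the same $\tau$.

In this section constants depend only on $M,K,W,\mathcal G$ and fixed auxiliary choices. They do not depend on $n$, $\varepsilon$ or $T$.

**Lemma 6.** *Let either $G=\mathbb Z$ and $a=\min(1,\varepsilon+f^+)$ with $0<\varepsilon\le1$, or $G=\mathbb Z/n$ and $a=0$. Let $Z$ be a minimizer in $\operatorname{int}\Omega$ whose boundary there is supported in $W$. Then*
$$\Theta^*(Z,p)\le C_2\,\mu(\Omega)\qquad\text{for all }p\in\{f\le1\}.$$

*Proof.* Cover $\{f\le1\}$ by finitely many charts in $\operatorname{int}\Omega$. Arrange that $f$ is a coordinate function near $\partial K$, and that $W$ is a coordinate plane near its points. At each centre $p$, make a further linear change, of bounded distortion, so that $g(p)$ is Euclidean.

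Put $\Gamma=\partial K\cup W$. We choose a radius $r_1$ for each $p$.

* If $p\in\Gamma$, let $r_1=r_0$ be a small fixed radius. In $B_{r_0}(p)$, the function $a$ is nondecreasing along rays from $p$.
* If $p\notin\Gamma$, let $r_1=c\min(1,\operatorname{dist}(p,\Gamma))$ with $c$ small. The ball $B_{r_1}(p)$ misses $\Gamma$. On it, either $a$ is constant or $\log a$ has Lipschitz constant at most $C/r_1$. The latter holds for $p\notin K$ because then $f(p)\ge c'\operatorname{dist}(p,\Gamma)$.

In both cases Lemma 2 applies with $\lambda(x)=1+\eta(|x-p|)$, where $\eta(r)=C\kappa(Cr)+Cr/r_1$. It gives
$$\big(\log(r^{-d}\mu(B_r(p)))\big)'\ge-\frac{d\cdot\eta(r)}{r}\qquad\text{a.e. where }\mu(B_r(p))>0.$$
By the Dini condition, $\int_0^{r_1}\eta(r)\,dr/r\le C$. Hence
$$r^{-d}\mu(B_r(p))\le C\,r_1^{-d}\mu(B_{r_1}(p))\qquad(r\le r_1). \tag{8}$$

If $r_1$ exceeds a fixed small constant, the right side is at most $C\mu(\Omega)$. This covers all $p\in\Gamma$. Otherwise $B_{r_1}(p)$ lies in a ball of radius $Cr_1\le r_0$ about a point of $\Gamma$, and (8) at that point gives the same bound. The argument also applies at centres in a slightly larger set than $\{f\le1\}$, so it bounds $\Theta^*$. ∎

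**Lemma 7.** *Let $K'$ be $K$ or $\Omega$, and suppose $n>C_3\mathbf M(T)$ and $\tau\mid n$. Let $Z$ be an integral $K'$-competitor. Let $Q$ be an integer rectifiable current supported in $K'$, with $\operatorname{spt}\partial Q\subset W$ and $\mathbf M(Z-nQ)\le\mathbf M(T)$. Then $Z-nQ$ is an integral $K'$-competitor.*

*Proof.* Write $Z=T+\partial R$. The current $X=\partial R-nQ$ is supported in $K'$ and has mass at most $2\mathbf M(T)$.

By constancy, $\partial Q=\sum b_i[\![W_i]\!]$, where $b_i\in\mathbb Z$ and the $W_i$ are the orientable components of $W$. Fix smooth forms $\eta_i$ with $\int_{W_j}\eta_i=\delta_{ij}$. Then
$$n|b_i|=|X(d\eta_i)|\le C\,\mathbf M(T).$$
If $C_3$ is large, every $b_i$ vanishes, so $Q$ is a cycle.

Fix finitely many smooth closed forms $\xi_j$ with integer periods that span $H^d(K';\mathbb R)$. Then
$$n|Q(\xi_j)|=|X(\xi_j)|\le C\,\mathbf M(T).$$
So the integers $Q(\xi_j)$ vanish too. Thus $[Q]$ is a torsion class, and $n[Q]=0$ in $H_d(K';\mathbb Z)$. ∎

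*Proof of (i).* Assume $n>\max(4C_2,C_3)\,\mathbf M(T)$. Fix $\varepsilon\in(0,\frac12)$ and put $a=\min(1,\varepsilon+f^+)$.

Let $Z$ minimize $E$ among integral $\Omega$-competitors. It exists by compactness, because $E\ge\varepsilon\mathbf M$ and homology classes in $\Omega$ are closed under flat convergence. We have $E(Z)\le\mathbf M(T)$. By Lemma 6, $\Theta^*(Z,\cdot)<n/4$ on $\{f\le1\}$.

By Theorem 3, $\partial S(Z)=0$ in $\{a<1\}\setminus W$. Where $\frac12\le a<1$, we have $|\theta|\le2w_a(\theta)<n/2$, so $Z=S(Z)$ there. Hence
$$Q=\tfrac1n\,(Z-S(Z))\llcorner\{a<1\}$$
is integer rectifiable, is supported in $\{a\le\frac12\}$, and satisfies $\operatorname{spt}\partial Q\subset W$. Moreover
$$\mathbf M(Z-nQ)\le E(Z)\le\mathbf M(T).$$
By Lemma 7, $Z-nQ$ is an integral $\Omega$-competitor. So for every integral $R$ supported in $K$,
$$\mathbf M(T)\le\mathbf M(Z-nQ)\le E(Z)\le E(T+\partial R).$$
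This implies
$$\|T\|(K)\le\|T+\partial R\|^n(K)+\varepsilon\|T+\partial R\|(K).$$
Let $\varepsilon\to0$ and use (Y).

*Proof of (ii).* Enlarge $C$ so that (i) also holds with $\Omega$ in place of $K$. By (i), the reduction of a least-mass integral $K$-competitor is a least-mass mod $n$ $K$-competitor.

*Injectivity.* A least-mass integral $K$-competitor has mass $\mathbf M(T)$, so it is itself minimizing in $M$. By Lemma 6 with $\varepsilon=1$, its multiplicities on $K$ have absolute value less than $n/2$. It is therefore determined by its reduction.

*Surjectivity.* Let $Y$ be a mod $n$ $K$-competitor with $\|Y\|^n(K)=\|T\|(K)$. By (Y), it is the reduction of an integral $K$-competitor $Z$. We have $\|Y\|^n(\Omega)\le\|T\|(\Omega)$, and (i) for $\Omega$ forces equality. It follows that $Y$ is a mod $n$ minimizer in $\operatorname{int}\Omega$, and that $Z=S(Z)$ on $\Omega\setminus K$.

Apply Lemma 6 and Theorem 3 to $Y$, with $G=\mathbb Z/n$. They show that $S(Y)=S(Z)$ in $\{f<1\}$, and that this current has no boundary in $\{f<1\}\setminus W$. So $Q=\frac1n(Z-S(Z))\llcorner\Omega$ is supported in $K$ and has $\operatorname{spt}\partial Q\subset W$. Also $\mathbf M(Z-nQ)=\mathbf M(T)$.

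By Lemma 7, $Z-nQ$ is a least-mass integral $K$-competitor. Its reduction is $Y$. ∎

## 6. Proof of Theorem C

We construct a calibrated surface with infinite density at one point. Write $\mathbb T^6=\mathbb C^3/(\mathbb Z+i\mathbb Z)^3$, and let $\sigma$ be the standard Kähler form. Lengths and areas are Euclidean unless $g$ is indicated.

**Step 1: the surface.** Let $e_1,e_2,e_3$ be the standard basis of $\mathbb C^3$, with indices read mod $3$. Choose a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-\frac32,\frac32)$. For $t\ge0$ and $\vartheta\in\mathbb R/2\pi\mathbb Z$, put
$$v=\sum_{k\ge1}\chi(t-k)e^{ik\vartheta}e_k,\qquad u=\frac v{|v|},\qquad\rho(t)=e^{-\Lambda(t+1)^2},\qquad F=\rho\,u,$$
where $\Lambda\ge2$ is a constant. The nonzero terms of $v$ lie in different coordinates. So $|v|$ depends only on $t$, and $1\le|v|\le\sqrt3$.

The map $F$ is injective. Indeed, $|F|$ determines $t$. For $t\le1$, the first coordinate determines $\vartheta$. For $t\ge1$, the ratio of the coordinates with frequencies $\lfloor t\rfloor+1$ and $\lfloor t\rfloor$ is $e^{i\vartheta}$.

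Put $h(t)=|v|^{-2}\sum_k k\,\chi(t-k)^2$. Then $|h'|\le Ch$, and
$$F^*\sigma=\tfrac12(\rho^2h)'\,dt\wedge d\vartheta .$$
Fix $\Lambda$ so large that this form never vanishes.

For $t\le\frac12$ we have $F=\rho e^{i\vartheta}e_1$. So we may replace the disc of radius $\rho(0)$ in $\mathbb T^2\times\{0\}$ by the image of $F$. The result is a smooth, properly embedded surface $\Sigma\subset\mathbb T^6\setminus\{0\}$. Orient it so that $\sigma|_\Sigma>0$.

As $t\to\infty$,
$$\partial_tF=\rho\,\big(-2\Lambda(t+1)u+O(1)\big),\qquad\partial_\vartheta F=\rho\,\big(itu+O(1)\big).$$
Hence $\Sigma$ has finite area, and for $r=\rho(t)$ with $t$ large,
$$\mathcal H^2(\Sigma\cap B_r)\ge ctr^2,\qquad\mathcal H^1(\Sigma\cap\partial B_r)\le Ctr. \tag{9}$$
The lengths in (9) tend to zero, so $T=[\![\Sigma]\!]$ is an integral cycle. It is homologous to $[\![\mathbb T^2\times\{0\}]\!]$, since the two differ only in a ball.

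The tangent plane at $y=F(t,\vartheta)$ is within $O(1/t)$ of the complex line $\mathbb Cu$. Complex lines maximize $\sigma$ on the Grassmannian. Therefore, near $0$,
$$1-\sigma(T_y\Sigma)\le Ct^{-2}\le \frac{C}{|\log|y||} . \tag{10}$$

**Step 2: a tubular neighbourhood.** Let $y=F(t,\vartheta)$ and $y'=F(t',\vartheta')$, with $t$ large and $|y-y'|\le c|y|$. The formulas above that recover $t$ and $\vartheta$ give
$$|t-t'|+|\vartheta-\vartheta'|\le C|y-y'|/|y| .$$
The second derivatives of $F$ are $O(t^2\rho)$. Taylor's formula gives
$$\operatorname{dist}(y'-y,T_y\Sigma)\le Ct^2|y|^{-1}|y-y'|^2\le C|y|^{-3/2}|y-y'|^2. \tag{11}$$
For $|y-y'|\ge c|y|$, this estimate is trivial.

By (11), the second fundamental form is $O(|y|^{-3/2})$. Also, normal discs of radius $O(|y|^2)$ are pairwise disjoint near $0$. To see this, suppose $y+\nu=y'+\nu'$ with $\nu,\nu'$ normal vectors of that size. Then (11) gives
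$$|y-y'|^2=(y-y')\cdot(\nu'-\nu)\le o(1)\,|y-y'|^2,$$
so $y=y'$.

Fix a smooth positive function $\delta_0$ on $\Sigma$ that equals $|y|$ near $0$. Put $\delta=c_1\delta_0$, with $c_1$ small. Then
$$\{y+\nu:\ y\in\Sigma,\ \nu\perp T_y\Sigma,\ |\nu|<2\delta(y)^2\}$$
is an embedded tube.

**Step 3: the metric.** We combine a tubular projection with a conformal change, in the spirit of Zhang's constructions of calibrations [Z]. Choose a smooth $\beta:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,2]$ and $0$ on $[3,\infty)$. On the tube, define
$$\Phi(y+\nu)=y+\psi\nu,\qquad\psi=\beta\Big(\frac{\log|\nu|}{\log\delta(y)}\Big).$$
Let $\Phi$ be the identity elsewhere. It is smooth off $0$, and near $\Sigma$ it is the normal projection onto $\Sigma$.

Let $\Pi$ be the orthogonal projection onto $T_y\Sigma$. By the curvature bound, the differential of $y+\nu\mapsto y$ is $\Pi+O(\delta^{1/2})$. Also $|\nu||d\psi|\le C/|\log\delta|$. Hence
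$$d\Phi=\Pi+\psi\,\Pi^\perp+O(1/|\log\delta(y)|), \tag{12}$$
uniformly for small $c_1$. In particular, $\Phi$ is Lipschitz on $\mathbb T^6$. It is homotopic to the identity along the normal segments.

Let $\lambda(x)$ be the Euclidean comass of $\Phi^*\sigma$ at $x\ne0$, and put $\lambda(0)=1$. Outside the tube, $\lambda=1$. Inside it, (12) gives
$$\sigma(T_y\Sigma)-\frac C{|\log\delta(y)|}\le\lambda(y+\nu)\le1+\frac C{|\log\delta(y)|}.$$
For small $c_1$, the function $\lambda$ is therefore bounded below by a positive constant. By (10), $|\lambda(x)-1|\le C/|\log|x||$ near $0$.

The second derivatives of $\Phi$ are bounded by $C|x|^{-A}$ for some $A\ge1$. The same bound holds for the local Lipschitz constant of $\lambda$. Let $x,x'$ be at small distance $r$.

* If $|x|\le r^{1/(2A)}$, both $\lambda(x)$ and $\lambda(x')$ are within $C/|\log r|$ of $1$.
* Otherwise $|\lambda(x)-\lambda(x')|\le Cr^{1/2}$.

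So the metric $g=\lambda\,g_{\rm Eucl}$ has modulus of continuity $C/|\log r|$.

The form $\Phi^*\sigma$ has $g$-comass $1$. On $\Sigma$ it equals $\Pi^*\sigma$, whose comass is attained on $T_y\Sigma$. Thus every integral cycle $T'$ homologous to $T$ satisfies
$$\mathbf M_g(T')\ge\int_{T'}\Phi^*\sigma=(\Phi_\#T')(\sigma)=T(\sigma)=\mathbf M_g(T).$$
The point $0$ does not affect the integral, since it is $\|T'\|$-null. So $T$ minimizes mass in its integral homology class.

**Step 4: failure mod $n$.** Fix $n\ge2$. Let $r=\rho(t)$, and apply the deformation theorem [F, 4.2.9] to $T\llcorner B_r$ with grid size $\eta r$, where $\eta$ is small. By (9),
$$T\llcorner B_r=P+H+\partial R,\qquad\mathbf M(H)\le C\eta\,tr^2,$$
where $R$ is integral and $P$ is an integer combination of grid squares in $B_{2r}$.

There are at most $C\eta^{-6}$ such squares. So the mod $n$ mass of $P$ is at most $Cn\eta^{-4}r^2$. Since $g$ is comparable to the Euclidean metric, (9) shows that the mod $n$ $g$-mass of $T-\partial R$ is at most
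$$\mathbf M_g(T)-ctr^2+C\eta\,tr^2+Cn\eta^{-4}r^2 .$$
Choose $\eta$ small and then $t$ large. This quantity is then less than $\mathbf M_g(T)$. ∎

## References

[DHMS] C. De Lellis, J. Hirsch, A. Marchese, S. Stuvard, *Regularity of area minimizing currents mod p*, Geom. Funct. Anal. 30 (2020).

[DS1] C. De Lellis, E. Spadaro, *Q-valued functions revisited*, Mem. Amer. Math. Soc. 211 (2011).

[DS2] C. De Lellis, E. Spadaro, *Multiple valued functions and integral currents*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 14 (2015); arXiv:1306.1188.

[DS3] C. De Lellis, E. Spadaro, *Regularity of area minimizing currents I: gradient $L^p$ estimates*, Geom. Funct. Anal. 24 (2014).

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[JS] R. Jerrard, H. M. Soner, *Functions of bounded higher variation*, Indiana Univ. Math. J. 51 (2002).

[L] Z. Liu, *The Hasse principle for area-minimizing submanifolds*, arXiv:2508.21045.

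[M1] F. Morgan, *Calibrations modulo ν*, Adv. Math. 64 (1987).

[M2] F. Morgan, *A regularity theorem for minimizing hypersurfaces modulo ν*, Trans. Amer. Math. Soc. 297 (1986), 243–253.

[S] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.

[Y] R. Young, *Quantitative nonorientability of embedded cycles*, Duke Math. J. 167 (2018); arXiv:1312.0966.

[Z] Y. Zhang, *On extending calibration pairs*, Adv. Math. 308 (2017).
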